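\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Var}{Var}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\bn}{\mathbf n}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\newcommand{\be}{\mathbf e}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title[Disjoint cliques in multipartite graphs]{Tur\'an number of disjoint cliques in multipartite graphs with parts of linear size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
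Let $r>t\ge3$. Han and Zhao conjectured a formula for the largest number of edges in an $r$-partite graph with prescribed, sufficiently large parts and no $k$ vertex-disjoint copies of $K_t$. They proved it for $(r,t)=(4,3)$, and Chen, Lu and Yuan proved it in general. We show that the formula holds once every part has at least $Ck$ vertices, where $C$ is an absolute constant, independent of $r$ and $t$. If $r=t+1$ or $r>t^2(t-1)$, then $k$ vertices in each part suffice. This is best possible for $r=t+1$, and in particular for triangles in $4$-partite graphs.
\end{abstract}

\maketitle

\section{Introduction}

For graphs $H$ and $H'$, let $\ex(H,H')$ be the largest size of a subgraph of $H$ with no copy of $H'$. We write $kK_t$ for the union of $k$ vertex-disjoint cliques of order $t$. Tur\'an~\cite{Turan} found $\ex(K_n,K_t)$. By a theorem of Simonovits~\cite{Sim}, for large $n$ the densest $kK_t$-free graph consists of $k-1$ vertices of full degree together with a densest $K_t$-free graph on the other vertices.

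We study the corresponding question for the complete $r$-partite host graph $K=K_{n_1,\dots,n_r}$, where $r>t\ge3$ and $n_1\ge\dots\ge n_r$. Put $\bn=(n_1,\dots,n_r)$. Throughout, $\cP$ ranges over the partitions of $[r]$ into $t-1$ classes. For a nonnegative real vector $\bx=(x_1,\dots,x_r)$, let
\[
\pi_\cP(\bx):=\sum_{I\in\cP}\ \sum_{i,j\in I,\ i<j}x_ix_j
\qquad\text{and}\qquad
\mu(\bx):=\min_\cP\pi_\cP(\bx).
\]
Bollob\'as, Erd\H os and Straus settled the case of a single clique.

\begin{thm}[\cite{BES}]\label{thm:BES}
We have $\ex(K,K_t)=e(K)-\mu(\bn)$.
\end{thm}

De Silva, Heysse, Kapilow, Schenfisch and Young~\cite{DHKSY} found $\ex(K,kK_r)$ for all $k\le n_r$ (see also Liu and Wang~\cite{LW}) and asked about smaller cliques.

\begin{problem}[\cite{DHKSY}]\label{prob}
What is $\ex(K,kK_t)$ for $r>t$?
\end{problem}

There is a natural construction. Choose a set $Z$ of at most $k-1$ vertices, keep all edges of $K$ that meet $Z$, and take a densest $K_t$-free subgraph of $K\setminus Z$. This gives
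\begin{equation}\label{eq:lower}
\ex(K,kK_t)\ge e(K)-\mu_k(\bn),\qquad\text{where }\ \mu_k(\bn):=\min_{\bz}\mu(\bn-\bz)
\end{equation}
and $\bz$ ranges over the integer vectors with $0\le z_i\le n_i$ and $\sum z_i\le k-1$. The function $\pi_\cP$ is nondecreasing, and it is concave along each direction $\be_i-\be_j$, where $\be_i$ is the $i$th unit vector. Hence, when $n_r\ge k-1$, the minimum is attained at some $\bz=(k-1)\be_i$, and
\begin{equation}\label{eq:HZ}
e(K)-\mu_k(\bn)=\max_\cP\Big\{(k-1)n_\cP+\sum_{\{I,I'\}\in\binom{\cP}{2}}n_In_{I'}\Big\}.
\end{equation}
Here $n_I:=\sum_{i\in I}n_i$ and $n_\cP:=\max_{I\in\cP}(n_I-\min_{i\in I}n_i)$.

Han and Zhao~\cite{HZ} conjectured that \eqref{eq:HZ} answers Problem~\ref{prob} when all parts are large. They proved this for $r=4$ and $t=3$, assuming that $n_4\ge6k^2$ and that the number of vertices is at least doubly exponential in $k$. They also asked whether the latter bound could be made polynomial, or even linear. Zhang~\cite{Zhang} treated $t=3$ and $r\ge4$ when $n_r\ge6k-4$ and $n_{r-1}\ge n_r+4k$, a condition that excludes balanced hosts. Chen, Lu and Yuan~\cite{CLY} proved the conjecture by the stability method. They showed that equality holds in \eqref{eq:lower} when $n_{t-1}$ is sufficiently large in terms of $r$, $t$ and $k$, and they described the extremal graphs.

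Our first result is a linear bound on the part sizes that depends on neither $r$ nor $t$.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that, for all $r>t\ge3$ and $k\ge1$, if $n_r\ge Ck$, then $\ex(K,kK_t)=e(K)-\mu_k(\bn)$.
\end{thm}

For each $t$, we can take $C=1$ for all but finitely many $r$. The values covered include $r=t+1$, and so the case considered in~\cite{HZ}.

\begin{thm}\label{thm:sharp}
Let $t\ge3$ and suppose that $r=t+1$ or $r>t^2(t-1)$. If $n_r\ge k\ge1$, then $\ex(K,kK_t)=e(K)-\mu_k(\bn)$. For $r=t+1$ this equals
\[
e(K)-n_{t-1}n_t-\min\{n_{t-2},\,n_{t-1}+n_t\}\,(n_{t+1}-k+1).
\]
\end{thm}

In particular, for all $n_1\ge n_2\ge n_3\ge n_4\ge k$, the number $\ex(K_{n_1,n_2,n_3,n_4},kK_3)$ equals
\[
\max\big\{(n_1+n_4)(n_2+n_3)+(k-1)n_1,\ \ n_1(n_2+n_3+n_4)+(k-1)(n_2+n_3)\big\}.
\]

For $r=t+1$, the condition $n_r\ge k$ cannot be weakened to $n_r\ge k-1$. Indeed, let all parts have size $n=k-1\ge1$, so that $\mu_k(\bn)=n^2$. Delete the $n(n-1)$ edges between the first part and $n-1$ vertices of the second part. This creates an independent set with only $(t-1)n+1<(t-1)k$ vertices outside it, so the resulting graph is $kK_t$-free.

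We also obtain an explicit linear threshold for the formula of~\cite{CLY}, with no condition on the small parts.

\begin{thm}\label{thm:explicit}
Let $r>t\ge3$ and $k\ge1$. If $n_{t-1}\ge(t^2+1)(k-1)$, then $\ex(K,kK_t)=e(K)-\mu_k(\bn)$.
\end{thm}

The proofs do not use stability. For Theorem~\ref{thm:main}, and for the case $r=t+1$, we repeatedly remove a transversal that contains a $K_t$ and meets enough of the missing edges. We find it by a moment argument in the first case and by local optimization in the second. The other results follow from a short edge-deletion argument.

We expect that the restriction on $r$ in Theorem~\ref{thm:sharp} is unnecessary, but we have not been able to prove this.

\begin{conj}\label{conj}
Equality holds in \eqref{eq:lower} whenever $r>t\ge3$ and $n_r\ge k$.
\end{conj}

\medskip
\noindent\textbf{Notation.}
The parts of $K$ are $V_1,\dots,V_r$, and $V$ is their union. For a spanning subgraph $G$ of $K$, we let $F$ be the graph of \emph{missing edges}, so $E(F)=E(K)\setminus E(G)$. To prove equality in \eqref{eq:lower}, we must show that $e(F)<\mu_k(\bn)$ implies $kK_t\subseteq G$. A \emph{transversal} of a collection of disjoint sets consists of exactly one element from each set. We write $G\setminus A$ for the graph obtained by deleting the vertex set $A$. Finally, let
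\[
q:=\min_\cP n_\cP .
\]
Every $\cP$ has a class with at least $\lceil r/(t-1)\rceil\ge 2$ elements. This and \eqref{eq:HZ} give
\begin{equation}\label{eq:q}
q\ge\Big(\Big\lceil\frac r{t-1}\Big\rceil-1\Big)n_r\ge n_r,
\qquad
\mu_j(\bn)\ge\mu_{j+1}(\bn)+q\quad\text{for }1\le j\le n_r .
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}

Let $C$ be a sufficiently large integer and put $L:=Ck$. The constants implicit in $O(\cdot)$ are absolute; in particular, they do not depend on $C$. Suppose that $n_r\ge L$ and $e(F)<\mu_k(\bn)$. By \eqref{eq:q}, we have $q\ge L$, and so $k\le q/C$.

As long as some unmarked vertex has at least $2q$ unmarked neighbors in $F$, we \emph{mark} one such vertex. Let $D$ be the final set of marked vertices, and obtain $F'$ from $F$ by deleting all edges that meet $D$. Then $F'$ has maximum degree less than $2q$. For a weight function $y\colon V\to\mathbb R_{\ge0}$, let $\bx(y):=(y(V_1),\dots,y(V_r))$, and define its \emph{cost} by
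\[
c(y):=\sum_{uv\in E(F')}y(u)y(v)+2q\sum_{v\in D}y(v).
\]
The constant weight $1$ has cost $e(F')+2q|D|\le e(F)$.

Split every $V_i$ into \emph{blocks} of size between $L$ and $2L$, and let $B_1,\dots,B_p$ be all the blocks. A transversal of the blocks is \emph{good} if it contains a $K_t$ of $G$. Suppose that $W$ is obtained from $V$ by deleting $s\le k$ disjoint transversals. Let $y_W$ vanish outside $W$ and take the value $|B_\alpha|/(|B_\alpha|-s)$ on $W\cap B_\alpha$. Then $\bx(y_W)=\bn$, and
\begin{equation}\label{eq:weights}
1\le y_W(v)\le1+2s/L\le1+2/C\qquad\text{for all }v\in W.
\end{equation}
The proof rests on the following statement.

\begin{thm}\label{thm:key}
Let $0\le s<k$, let $W$ be obtained from $V$ by deleting $s$ disjoint transversals, and suppose that $c(y_W)\le e(F)+sq/2$. Then $W$ contains either $k-s$ disjoint good transversals, or a good transversal $T$ with $c(y_{W\setminus T})\le c(y_W)+q/2$.
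\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with $s=0$ and $W=V$, and apply Theorem~\ref{thm:key} repeatedly, deleting $T$ whenever the second outcome occurs. When the first outcome occurs, or when $s$ reaches $k$, we have $k$ disjoint good transversals. Hence $kK_t\subseteq G$.
\end{proof}

\subsection{Preparation}

We begin by relating the cost to cliques.

\begin{fact}\label{fact:cost}
\leavevmode
\begin{enumerate}
\item[(i)] If $0\le\bx\le\bx'\le\bn$ coordinatewise, then $\mu(\bx')\le\mu(\bx)+2q\sum_i(x_i'-x_i)$.
\item[(ii)] If $\bx(y)\le\bn$ and $c(y)<\mu(\bx(y))$, then the support of $y$ contains a $K_t$ of $G$.
\end{enumerate}
\end{fact}

\begin{proof}
For (i), we may assume that $\bx$ and $\bx'$ differ only in coordinate $i$. Take $\cP_0$ with $n_{\cP_0}=q$, and let $j\le t-2$ be its number of singleton classes. Each of its other classes $I$ satisfies $n_I\le2q$. Now let $\cP$ attain $\mu(\bx)$. At least $t-1-j$ classes of $\cP$ avoid these $j$ singletons, so one of them, say $J$, has $\sum_{h\in J}x_h\le2q$. If the other members of the class of $i$ have total $\bx$-weight more than $2q$, then we move $i$ to $J$, which does not increase $\pi_\cP(\bx)$. After this, $\pi_\cP(\bx')\le\mu(\bx)+2q(x'_i-x_i)$.

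For (ii), suppose that the support is $K_t$-free, and let $y^\circ$ agree with $y$ outside $D$ and vanish on $D$. If $y^\circ$ is integral, replace each vertex $v$ by $y^\circ(v)$ copies in the same part. Theorem~\ref{thm:BES} then gives $c(y^\circ)\ge\mu(\bx(y^\circ))$. By homogeneity and continuity, this holds for real weights as well. Now (i) yields $c(y)=c(y^\circ)+2q\,y(D)\ge\mu(\bx(y))$, a contradiction.
\end{proof}

In the next two lemmas, $T=(v_1,\dots,v_p)$ is a uniformly random transversal of disjoint nonempty finite sets $A_1,\dots,A_p$. Consider a function
\[
f(T)=\sum_\alpha f_\alpha(v_\alpha)+\sum_{\alpha<\beta}f_{\alpha\beta}(v_\alpha,v_\beta),
\]
with the convention $f_{\beta\alpha}(v,u)=f_{\alpha\beta}(u,v)$. We call it \emph{$\Delta$-bounded} if $f_\alpha\ge0$, $0\le f_{\alpha\beta}\le\Delta$, and
\[
f^*_\alpha(u):=f_\alpha(u)+\sum_{\beta\ne\alpha}\EE f_{\alpha\beta}(u,v_\beta)\le\Delta
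\qquad\text{for all }\alpha\text{ and all }u\in A_\alpha .
\]
We use the Hoeffding decomposition
\begin{equation}\label{eq:hoeff}
f(T)-\EE f=\sum_\alpha\ell_\alpha(v_\alpha)+\sum_{\alpha<\beta}\kappa_{\alpha\beta}(v_\alpha,v_\beta),
\end{equation}
where $\ell_\alpha(u):=f_\alpha^*(u)-\EE f^*_\alpha(v_\alpha)$ and
\[
\kappa_{\alpha\beta}(u,v):=f_{\alpha\beta}(u,v)-\EE f_{\alpha\beta}(u,v_\beta)-\EE f_{\alpha\beta}(v_\alpha,v)+\EE f_{\alpha\beta}(v_\alpha,v_\beta).
\]
Each term on the right of \eqref{eq:hoeff} has mean zero in each of its variables separately, so these terms are pairwise orthogonal. The following lemma is an application of the fourth moment method (see Berger~\cite{Berger}).

\begin{lem}\label{lem:moment}
There is an absolute constant $c_0\in(0,1)$ such that every $\Delta$-bounded $f$ satisfies
\[
\PP(f\le\EE f)\ge c_0\min\{1,\Var f/\Delta^2\}.
\]
Moreover, $\PP(f\le\EE f+\eta\Delta)\ge c_0\eta^2/4$ for all $0<\eta\le1$.
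\end{lem}

\begin{proof}
We may assume that $\Delta=1$ and $\rho:=\Var f>0$. Then $|\ell_\alpha|\le1$, $|\kappa_{\alpha\beta}|\le2$, and $\sum_{\beta\neq\alpha}\EE|\kappa_{\alpha\beta}(u,v_\beta)|\le4$ for every $u\in A_\alpha$. By independence, $\EE(\sum\ell_\alpha)^4\le\rho+3\rho^2$.

Each term in the expansion of $\EE(\sum\kappa_{\alpha\beta})^4$ corresponds to a multigraph with four edges, and it vanishes if some vertex has degree one. The remaining terms are of three kinds.
\begin{itemize}
\item A quadruple edge. These terms contribute at most $4\rho$.
\item Two double edges with a common vertex, or a triangle with one edge doubled. Let $\alpha\beta$ be a double edge and condition on $v_\alpha$ and $v_\beta$. The expected absolute value of the product of the other two factors, summed over the third vertex, is at most $2\cdot4$. So these terms contribute $O(\rho)$.
\item Two disjoint double edges, or a $4$-cycle. We have
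\[
2|\kappa_{\alpha\beta}\kappa_{\beta\gamma}\kappa_{\gamma\delta}\kappa_{\delta\alpha}|\le\kappa_{\alpha\beta}^2\kappa_{\gamma\delta}^2+\kappa_{\beta\gamma}^2\kappa_{\delta\alpha}^2,
\]
so by independence these terms contribute $O(\rho^2)$.
\end{itemize}
Thus $\varphi:=f-\EE f$ satisfies $\EE\varphi^4=O(\rho+\rho^2)$. H\"older's inequality gives $\rho^3\le(\EE|\varphi|)^2\,\EE\varphi^4$. Since $\EE\varphi=0$, the Cauchy--Schwarz inequality gives $(\EE|\varphi|)^2\le4\rho\,\PP(\varphi\le0)$. Hence $\PP(\varphi\le0)\ge\rho^2/(4\EE\varphi^4)$, which proves the first assertion. The second follows from the first if $\rho\ge\eta^2/4$, and from Chebyshev's inequality otherwise.
\end{proof}

Kiselev and Kupavskii~\cite{KK} found rainbow matchings by showing that the intersection of a family with a random matching is concentrated. We need only a weak form of their idea.

\begin{lem}\label{lem:rainbow}
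Let $\cA_1,\dots,\cA_j$ be families of transversals with $\PP(T\in\cA_i)\ge\theta>0$ for all $i$. If $m:=\min_\alpha|A_\alpha|>8j/\theta$, then there are pairwise disjoint $T_1\in\cA_1,\dots,T_j\in\cA_j$.
\end{lem}

\begin{proof}
Choose $m$ pairwise disjoint transversals uniformly at random. Let $N_i$ count those in $\cA_i$, and put $\theta_i:=\PP(T\in\cA_i)$. The transition matrix from a transversal to a random disjoint one is the tensor product of the random walk matrices of the complete graphs on the sets $A_\alpha$. On the functions of mean zero, its eigenvalues therefore have absolute value at most $1/(m-1)$. It follows that
\[
\Var N_i\le m\theta_i+m(m-1)\frac{\theta_i}{m-1}=2m\theta_i .
\]
By Chebyshev's inequality, $\PP(N_i<m\theta_i/2)\le8/(m\theta_i)<1/j$. So for some outcome all $N_i\ge j$, and we pick $T_1,\dots,T_j$ greedily.
\end{proof}

We also use the following form of Bennett's inequality~\cite{Bennett}. If $X_\alpha\le b$ are independent random variables with mean zero and total variance $\sigma^2$, where $b>0$, then
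\begin{equation}\label{eq:bennett}
\PP\Big(\sum X_\alpha\ge\lambda\Big)\le\Big(\frac{\mathrm e\,\sigma^2}{b\lambda}\Big)^{\lambda/b}\qquad\text{for all }\lambda>0 .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:key}}

For a weight function $y$, let $d_y(v):=\partial c/\partial y(v)$. This is $2q$ if $v\in D$, and it is the total weight of the $F'$-neighbors of $v$ otherwise. So $0\le d_y\le4q$ whenever $y\le2$. Since $F'$ has no edge inside a block, $c$ is an affine function of the weights in any one block. The \emph{advantage} $a_y(v)$ of $v\in B_\alpha$ is the average of $d_y$ over the support of $y$ in $B_\alpha$, minus $d_y(v)$.

Let $y:=y_W$. Let $Z$ consist of all $v\in W$ with $a_y(v)>q/80$ if there are fewer than $k-s$ such vertices, and of exactly $k-s$ of them otherwise. Obtain $y'$ from $y$ by setting the weights on $Z$ to zero, and put
\[
A_\alpha:=(W\cap B_\alpha)\setminus Z,\qquad m_\alpha:=|A_\alpha|,\qquad M_\alpha:=y'(B_\alpha),\qquad \bx':=\bx(y').
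\]
Then $L/2\le m_\alpha\le M_\alpha\le2L$. Passing from $y$ to $y'$ changes each $d_y(v)$ by at most $2k$, and it removes an $O(1/C)$ fraction of the support in each block. Thus
\begin{equation}\label{eq:adv}
|a_{y'}(v)-a_y(v)|=O(q/C)\le q/160\qquad\text{for all }v\in W.
\end{equation}

For a transversal $T$ of the blocks, let $y^T$ put weight $M_\alpha$ on the vertex of $T$ in $B_\alpha$ and vanish outside $T$. Put $f(T):=c(y^T)$. Since $\bx(y^T)=\bx'$, Fact~\ref{fact:cost}(ii) shows that
\begin{equation}\label{eq:good}
T\text{ is good whenever }f(T)<\mu(\bx').
\end{equation}
Let $T=(v_1,\dots,v_p)$ be a random transversal of $A_1,\dots,A_p$, and put $\Delta:=12Lq$. Then $\EE f=c(y')\le c(y)$. We have $f_{\alpha\beta}\le4L^2\le4Lq$ and $f^*_\alpha(u)=M_\alpha d_{y'}(u)\le8Lq$. So $f$ is $\Delta$-bounded, and $\ell_\alpha(u)=-M_\alpha a_{y'}(u)$. The function $f$ remains $\Delta$-bounded if one set $A_\alpha$ is replaced by a single vertex of $B_\alpha$, because this increases each other $f^*_\beta$ by at most $4Lq$.

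\medskip
\noindent\textbf{Case 1. $|Z|=k-s$.}

For $v\in Z\cap B_\alpha$, let $T_v$ be obtained from $T$ by replacing $v_\alpha$ with $v$. By \eqref{eq:adv},
\[
\EE f(T_v)=c(y')-M_\alpha a_{y'}(v)\le c(y)-Lq/320 .
\]
Since $y(Z)\le2k$, Fact~\ref{fact:cost}(i) gives
\[
\mu(\bx')\ge\mu(\bn)-4kq>e(F)-4kq\ge c(y)-5kq .
\]
As $L=Ck$, it follows that $\EE f(T_v)<\mu(\bx')-Lq/640$. By \eqref{eq:good} and the second part of Lemma~\ref{lem:moment}, the probability that $T_v$ is good is at least a positive absolute constant. Apply Lemma~\ref{lem:rainbow} to the families $\{T:T_v\text{ is good}\}$, $v\in Z$. The transversals it provides avoid $Z$, so after the replacements we have $k-s$ disjoint good transversals in $W$.

\medskip
\noindent\textbf{Case 2. $|Z|\le k-s-1$.}

Let $z_i:=|Z\cap V_i|$. By \eqref{eq:q}, we have $\mu(\bn-\bz)\ge\mu_{k-s}(\bn)\ge\mu_k(\bn)+sq$. By \eqref{eq:weights}, the vector $\bn-\bz-\bx'$ is nonnegative and its coordinates sum to at most $2sk/L=2s/C$. Hence Fact~\ref{fact:cost}(i) gives
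\[
\mu(\bx')\ge\mu_k(\bn)+sq-4sq/C>e(F)+sq/2\ge\EE f .
\]
So every $T$ with $f(T)\le\EE f$ is good.

Next we compute the effect of deleting $T$. Let $y''$ distribute the weight $M_\alpha$ uniformly over $A_\alpha\setminus T$, for every $\alpha$. On $B_\alpha$ we have $y''-y'=-(y^T-y')/(m_\alpha-1)$. The decomposition \eqref{eq:hoeff} is the Taylor expansion of the quadratic polynomial $c$ about $y'$, evaluated at $y^T$. Therefore $c(y'')-c(y')=X+Y$, where
\[
X:=\sum_\alpha\frac{-\ell_\alpha(v_\alpha)}{m_\alpha-1},\qquad
Y:=\sum_{\alpha<\beta}\frac{\kappa_{\alpha\beta}(v_\alpha,v_\beta)}{(m_\alpha-1)(m_\beta-1)} .
\]
Put $\rho:=\Var f/\Delta^2$. By orthogonality, $\Var X=O(\rho q^2)$ and $\Var Y=O(\rho q^2/L^2)$. The choice of $Z$ and \eqref{eq:adv} give $a_{y'}\le q/40$ on $W\setminus Z$. Since $M_\alpha/(m_\alpha-1)\le2$, each summand of $X$ is at most $q/20$. Now \eqref{eq:bennett} and Chebyshev's inequality yield
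\[
\PP(X+Y\ge q/5)\le\PP(X\ge q/10)+\PP(Y\ge q/10)=O(\rho^2+\rho/L^2).
\]
Thus there is an absolute constant $\rho_0\in(0,1)$ such that, for large $C$, this probability is less than $c_0\rho$ whenever $0<\rho<\rho_0$.

If $\rho=0$ or $\rho\ge\rho_0$, then $T$ is good with probability at least $c_0\rho_0$ by Lemma~\ref{lem:moment}, and Lemma~\ref{lem:rainbow} gives $k-s$ disjoint good transversals. Otherwise, Lemma~\ref{lem:moment} shows that some $T$ satisfies both $f(T)\le\EE f$ and $X+Y<q/5$. This $T$ is good, and it remains to bound the cost of $y^+:=y_{W\setminus T}$.

On $A_\alpha\setminus T$ we have $y^+/y=|W\cap B_\alpha|/(|W\cap B_\alpha|-1)\le m_\alpha/(m_\alpha-1)=y''/y$. So the terms of $c(y^+)$ that do not involve $Z$ sum to at most $c(y'')$. The terms of $c(y)$ that involve $Z$ sum to $c(y)-c(y')\le8kq$, and $y^+\le(1+2/L)y$ everywhere. Consequently,
\[
c(y^+)\le c(y'')+(1+2/L)^2\big(c(y)-c(y')\big)\le c(y)+q/5+O(q/C)\le c(y)+q/2 .
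\]
This proves Theorem~\ref{thm:key}. \qed

\section{Proofs of Theorems~\ref{thm:sharp} and~\ref{thm:explicit}}

\subsection{Many parts or large parts}

As is common in matching theory, we distinguish whether or not some vertex lies in every maximum packing.

\begin{lem}\label{lem:delete}
Let $k\ge2$ and let $G$ be a $kK_t$-free graph. Then $G$ can be made $(k-1)K_t$-free by deleting either one vertex or at most $t^2(k-1)$ edges.
\end{lem}

\begin{proof}
Suppose that no single vertex suffices. Then for every vertex $v$ there is a copy of $(k-1)K_t$ on some set $U_v$ with $v\notin U_v$, and every $K_t$ through $v$ meets $U_v$. Fix a copy $S$ of $K_t$, and delete all edges between $v$ and $U_v$ for each $v\in S$. We have deleted at most $t^2(k-1)$ edges, and no remaining $K_t$ meets $S$. A remaining copy of $(k-1)K_t$ would therefore form a $kK_t$ in $G$ together with $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}, and of Theorem~\ref{thm:sharp} for $r>t^2(t-1)$]
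We prove both statements by induction on $k$, allowing empty parts. The case $k=1$ is Theorem~\ref{thm:BES}. Let $k\ge2$ and let $G\subseteq K$ be $kK_t$-free. We need $e(F)\ge\mu_k(\bn)$, so we may assume that $\mu_k(\bn)>0$.

Suppose that $G\setminus\{v\}$ is $(k-1)K_t$-free for some $v\in V_i$. After reordering, its part sizes satisfy the relevant hypothesis for $k-1$. Hence $e(F)\ge\mu_{k-1}(\bn-\be_i)\ge\mu_k(\bn)$.

Otherwise, Lemma~\ref{lem:delete} and induction give $e(F)\ge\mu_{k-1}(\bn)-t^2(k-1)$. It thus suffices to show that
\[
\mu_{k-1}(\bn)-\mu_k(\bn)\ge t^2(k-1).
\]
If $r>t^2(t-1)$ and $n_r\ge k$, this follows from \eqref{eq:q}. Suppose instead that $n_{t-1}\ge(t^2+1)(k-1)$. Let $\bx=\bn-\bz$ and $\cP$ attain $\mu_{k-1}(\bn)$. Since $\mu(\bx)>0$, the $t$ largest coordinates of $\bx$ are positive. Two of them, say $x_i\ge x_j$, belong to the same class of $\cP$. Decreasing $x_j$ by one decreases $\pi_\cP(\bx)$ by at least $x_i\ge n_{t-1}-(k-2)\ge t^2(k-1)$, as required.
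\end{proof}

\subsection{The case $r=t+1$}

We reduce this case to the following lemma about equal parts.

\begin{lem}\label{lem:balanced}
Let $1\le k\le n$. Let $F$ be a $(t+1)$-partite graph with parts of size $n$, and let $D$ be a set of isolated vertices of $F$. If
\[
e(F)+n|D|<n(2n-k+1),
\]
then there are $k$ disjoint transversals of the parts, each containing an independent set of $F\setminus D$ of size $t$.
\end{lem}

We also need a standard bound for matchings.

\begin{fact}\label{fact:matching}
Let $\ell\ge1$ and $\Delta\ge2\ell-1$. A graph with maximum degree at most $\Delta$ and more than $\Delta(\ell-1)$ edges has a matching of size $\ell$.
\end{fact}

\begin{proof}
We use induction on $\ell$, the case $\ell=1$ being trivial. If some vertex has degree at least $2\ell-1$, delete it, find a matching of size $\ell-1$, and extend this matching by an edge at the deleted vertex. Otherwise, Vizing's theorem splits the edges into $2\ell-1\le\Delta$ matchings, one of which has at least $\ell$ edges.
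\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp} for $r=t+1$]
Write $(a,b,c,d):=(n_{t-2},n_{t-1},n_t,n_{t+1})$, $z:=d-k+1$ and $\lambda:=\min\{a,b+c\}$. Consider the partition whose non-singleton classes are $\{t-2,t+1\}$ and $\{t-1,t\}$, and the one whose only non-singleton class is $\{t-1,t,t+1\}$. They show that $\mu_k(\bn)\le bc+\lambda z$. By \eqref{eq:lower}, it therefore suffices to prove that
\begin{equation}\label{eq:goal}
e(F)<bc+\lambda z
\end{equation}
implies $kK_t\subseteq G$. We use induction on the number of vertices, deleting vertices from the largest parts as in~\cite{HZ}. If $n_1>a$, then deleting a vertex from the last part of size $n_1$ preserves \eqref{eq:goal}. So assume that $n_1=\dots=n_{t-2}=a$. Let $e_0$ be the number of edges of $F$ that meet $V_1\cup\dots\cup V_{t-2}$.

\medskip
\noindent\textbf{Case 1. $a=b$.}
Enlarge the last two parts to size $a$ by adding a set $D$ of $2a-c-d$ vertices that are isolated in $F$. By \eqref{eq:goal}, we have $e(F)+a|D|<a(2a-k+1)$, and Lemma~\ref{lem:balanced} gives $kK_t\subseteq G$.

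\medskip
\noindent\textbf{Case 2. $a>b$ and $e_0\ge az$.}
Split $V_1\cup\dots\cup V_{t-2}$ into $a$ transversals of these parts. One of them meets at least $z$ edges of $F$. Deleting it preserves the order of the parts and lowers the right side of \eqref{eq:goal} by at most $z$, so induction applies.

\medskip
\noindent\textbf{Case 3. $a>b$ and $e_0<az$.}
Put $j:=\lfloor e_0/a\rfloor\le z-1$ and $\ell:=k+j\le d$. The last three parts span fewer than $bc+\lambda z-aj\le bc+(b+c)(z-j)$ edges of $F$, and hence more than $(b+c)(\ell-1)$ edges of $G$. By Fact~\ref{fact:matching} with $\Delta=b+c$, they contain a matching of $G$ of size $\ell$. Extend its edges to $\ell$ disjoint $t$-sets, using independent uniformly random injections from the matching into $V_1,\dots,V_{t-2}$. Each of the $e_0$ edges lies inside one of these sets with probability at most $1/a$. Since $e_0/a<j+1$, for some outcome at most $j$ of the sets contain an edge of $F$. The others give $k$ disjoint copies of $K_t$.
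\end{proof}

\subsection{Proof of Lemma~\ref{lem:balanced}}

Put $z:=n-k+1$ and $\Phi:=e(F)+n|D|$, so that $\Phi\le n(n+z)-1$. In this proof a transversal is \emph{good} if it contains an independent $t$-set of $F\setminus D$. A \emph{defect} of a transversal $T$ is an edge of $F[T]$ or a vertex of $T\cap D$. Let $\tau(T)$ be the number of defects. If one vertex of $T$ meets all its defects, and in particular if $\tau(T)\le1$, then $T$ is good. The average of $\tau$ is $\Phi/n^2<2$, so some transversal has at most one defect. This settles the case $k=1$, and we proceed by induction on $k$. Let $n\ge k\ge2$.

We may assume that $F$ has maximum degree at most $n-1$. Indeed, deleting the edges at a vertex of larger degree and adding that vertex to $D$ does not increase $\Phi$. Let $\omega(v):=n$ for $v\in D$, and let $\omega(v)$ be the degree of $v$ in $F$ otherwise. For a transversal $T$, define
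\[
Y(T):=\Phi-\big(e(F\setminus T)+(n-1)|D\setminus T|\big)=\sum_{v\in T}\omega(v)+|D|-\tau(T).
\]
Put $Y_0:=\Phi-(n-1)(n-1+z)$. If a good $T$ has $Y(T)>Y_0$, then we delete $T$ and apply induction. So assume for a contradiction that
\begin{equation}\label{eq:contra}
Y(T)\le Y_0\qquad\text{for every good }T.
\end{equation}
Writing $\Phi=n(n+z)-1-x$ with $x\ge0$, we have $Y_0=2n-2+z-x$. Hence
\begin{equation}\label{eq:Y0}
Y_0\le2n-2+z\qquad\text{and}\qquad2\Phi-nY_0=nz+2n-2+(n-2)x\ge nz+2n-2 .
\end{equation}

Among the transversals with at most one defect, fix $T$ with $Y(T)$ largest, and put $\delta:=Y_0-Y(T)\ge0$. For any vertex $u$, let $T_u$ be obtained from $T$ by substituting $u$ for the vertex in the same part. Put
\[
g(u):=Y(T_u)-Y(T),\qquad h(u):=\tau(T_u)-\tau(T).
\]
If $u$ replaces $v$, then $g(u)+h(u)=\omega(u)-\omega(v)$. Together with the choice of $T$ and \eqref{eq:contra}, this gives
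\begin{equation}\label{eq:g}
g(u)+h(u)\le n,\qquad g(u)\le0\ \text{ if }\tau(T_u)\le1,\qquad g(u)\le\delta\ \text{ if $T_u$ is good}.
\end{equation}
Summing over all vertices $u$ and using \eqref{eq:Y0}, we obtain
\begin{align}
\sum_uh(u)&=\sum_{v\in T}\omega(v)+|D|-2n\tau(T)\le2n-2+z-(2n-1)\tau(T),\label{eq:sumh}\\
\sum_u\big(g(u)+h(u)\big)&=2\Phi-n\big(Y(T)+\tau(T)\big)\ge n\big(z+\delta-\tau(T)\big)+2n-2.\label{eq:sumg}
\end{align}

\medskip
\noindent\textbf{Case 1. $\tau(T)=0$.}

Here $h\ge0$. Put $\gamma:=\min\{\delta,n-2\}/2$. By \eqref{eq:g}, we have $g(u)\le0$ if $h(u)\le1$, and $g(u)\le2\gamma$ if $h(u)\ge2$. Thus $g\le\gamma h$, and \eqref{eq:sumh} gives
\[
\sum_u\big(g(u)+h(u)\big)\le(\gamma+1)(2n-2+z)\le(\delta+2)(n-1)+nz/2 .
\]
Since $z\ge1$, this contradicts \eqref{eq:sumg}.

\medskip
\noindent\textbf{Case 2. $\tau(T)=1$.}

Let $X$ consist of the vertices outside $T$ in the one or two parts that meet the defect. Then $|X|\le2n-2$, and $T_u$ is good for all $u\in X$. For $u\notin X$ we have $h(u)\ge0$, and \eqref{eq:g} gives $g(u)\le(n-1)h(u)$. Put $\gamma_0:=\min\{(\delta+1)/2,\,n-1\}$, and let $\gamma$ be the least real number with $\gamma\ge\gamma_0$ such that $g(u)\le\gamma h(u)$ for all $u\notin X$. Then $\gamma\le n-1$.

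Let $\varepsilon(u):=g(u)-\gamma h(u)$, which is nonpositive outside $X$. By \eqref{eq:sumh} and \eqref{eq:sumg},
\[
\sum_{u\in X}\varepsilon(u)\ge n(z+\delta-1)+2n-2-(\gamma+1)(z-1)\ge n\delta+2n-2 .
\]
We reach a contradiction by proving that
\begin{equation}\label{eq:eps}
\sum_{u\in X}\varepsilon(u)\le(n-1)(\delta+1).
\end{equation}

Let $u\in X$. If $h(u)\ge0$, then \eqref{eq:g} gives $\varepsilon(u)\le\max\{0,\delta-\gamma\}$, and it gives $\varepsilon(u)\le0$ when $\gamma=n-1$. As $\gamma\ge\gamma_0$, it follows that $\varepsilon(u)\le(\delta+1)/2$. If $h(u)=-1$, then $g(u)\le0$ and $\varepsilon(u)=g(u)+\gamma\le\gamma$. These bounds prove \eqref{eq:eps} when $\gamma=\gamma_0$.

Now let $\gamma>\gamma_0$. Then $\gamma>(\delta+1)/2$, and there is a vertex $w\notin X$ with $h(w)\ge1$ and $g(w)=\gamma h(w)$. Consider $u\in X$ with $h(u)=-1$, and let $T'$ be obtained from $T$ by substituting both $u$ and $w$. Put $\chi=1$ if $uw\in E(F)$ and $\chi=0$ otherwise. Since $T_u$ has no defect, $T'$ is good and $\tau(T')\le h(w)+\chi$. Therefore
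\begin{equation}\label{eq:two}
\delta\ge Y(T')-Y(T)=g(u)+g(w)+h(w)-\tau(T')\ge g(u)+g(w)-\chi .
\end{equation}
If $h(w)\ge2$, then $2\varepsilon(u)=2g(u)+2\gamma\le g(u)+g(w)\le\delta+1$. So $\varepsilon\le(\delta+1)/2$ on all of $X$, and \eqref{eq:eps} follows.

Finally, let $h(w)=1$, so that $g(w)=\gamma$. Put $\beta:=\min\{\gamma,\delta+1\}$, and note that
\[
\max\{0,\delta-\gamma\}\le\delta+1-\beta\le\beta .
\]
For $u\in X$ with $h(u)=-1$, inequality \eqref{eq:two} and the bound $\varepsilon(u)\le\gamma$ give $\varepsilon(u)\le\beta$. If moreover $uw\notin E(F)$, then $\tau(T')\le1$, so $Y(T')\le Y(T)$ and \eqref{eq:two} gives $\varepsilon(u)\le0$. Thus $\varepsilon\le\beta$ on the at most $n-1$ neighbors of $w$ in $X$, and $\varepsilon\le\delta+1-\beta$ on the rest of $X$. This yields \eqref{eq:eps} and completes the proof. \qed

\section{Concluding remarks}

Our theorems leave Conjecture~\ref{conj} open only when
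\[
t+2\le r\le t^2(t-1),\qquad k\le n_r<Ck\qquad\text{and}\qquad n_{t-1}<(t^2+1)(k-1).
\]
For triangles, this means $5\le r\le18$ and $n_2<10(k-1)$. The constant $C$ from our proof is effective but large, and we have not tried to optimize it. The argument for Lemma~\ref{lem:balanced} relies on $T$ having at most one defect, so that all substitutions that remove a defect take place in at most two parts. For larger $r$, several such substitutions would have to be combined.

When $n_r<k$, the example after Theorem~\ref{thm:sharp} shows that other constructions can beat \eqref{eq:lower}. It would be interesting to solve Problem~\ref{prob} throughout this range, even for $r=4$ and $t=3$.

\end{document}
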